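\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DW}{D^{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hk}{\hat\kappa}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\hn}{\hat\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
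\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind_{APS}}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[The mass range of the lattice APS index]{The mass range in which the lattice captures the Atiyah--Patodi--Singer index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral flow of the Wilson domain-wall fermion Dirac operator on a flat torus is known to equal the Atiyah--Patodi--Singer index when the mass $m$ is large and fixed and the lattice spacing $a$ tends to zero. We prove the equality throughout the range $m_0\le m\le ca^{-4/5}$. In four dimensions this range is optimal up to the constant $c$, and the equality can fail at every fixed value of $ma$ in $(0,2)$. With a smooth mass profile in place of the sharp wall, it holds for $m_0\le m\le(2-\delta)/a$.
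\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a lattice a Dirac operator becomes a square matrix, whose Fredholm index is zero. The continuum index can still be recovered, as a spectral flow of the massive Wilson Dirac operator $\DW$. On a flat torus this fact underlies the overlap operator \cite{Neu}, and it has been proved by several methods \cite{Ada,Yam,Kub,AS}. An analogue for nonlocal operators on closed Riemannian manifolds was recently obtained in \cite{FM}.

For a domain $X_+$ with boundary $Y$, the relevant invariant is the Atiyah--Patodi--Singer (APS) index \cite{APS}. In the continuum it equals the spectral flow of a domain-wall operator, whose mass $m$ is large and changes sign across $Y$ \cite{FFMOYY}. Aoki, Fujita, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{Src} transferred this to a square lattice of spacing $a$ in a flat torus. Their main theorem gives
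\begin{equation}\label{eq:formula}
-\tfrac12\,\eta(\DW-m\hk\gamma)=\Ind(D|_{X_+})
\end{equation}
for small $a$, where $\hk=\pm1$ on the two sides of $Y$. The proof is a compactness argument at fixed $m$, so the threshold for $a$ depends on $m$ in an unspecified way. (The statement in \cite{Src} does not display this dependence, but it cannot be dropped.)

In lattice gauge theory, however, the mass is usually of order $1/a$ \cite{Kap}. Formula \eqref{eq:formula} was derived perturbatively for walls along coordinate hyperplanes and $1\ll m\ll1/a$ in \cite{FKM}, and it was tested numerically in two dimensions at $ma=1$ in \cite{Num}. One would like it to hold in the whole range $m_0\le m<2/a$ in which there are no doublers. There are two difficulties.
\begin{itemize}
\item The edge states on $Y$ keep the spectral gap of order one as $m\to\infty$. A change of order one in their effective operator can change the index.
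\item The lattice locates $Y$ only up to one spacing. Moving the wall by $a$ changes the operator by an amount of order $m$, on a region that carries a fraction $ma$ of an edge state.
\end{itemize}

The key idea is to count Clifford degrees in the effective operator on $Y$. The lattice can generate potentials of size $m(ma)^k$. The Wilson Dirac operator has real Clifford coefficients, and together with selfadjointness and the chirality of the edge states this rules out potentials of degree $0$, $1$ and $2$. A potential of degree $3$ is allowed, but we show that it does not occur before $k=4$. The parameter that governs \eqref{eq:formula} is therefore $a^4m^5$.

Our results are as follows. The main theorem (Theorem~\ref{thm:main}) establishes \eqref{eq:formula}, together with a uniform spectral gap, for
\[
m_0\le m\le c\,a^{-4/5}.
\]
It applies in every even dimension, to every smooth $Y$ and every connection with invertible boundary operator, and $\hk$ may be arbitrary within a bounded number of spacings from $Y$. The range is optimal: in a four-dimensional example within the setting of \cite{Src}, the APS index is zero while the left side of \eqref{eq:formula} is comparable to $(a^4m^5)^3$ for $Ca^{-4/5}\le m\le c/a$ (Theorem~\ref{thm:sharp}). Moreover, for each fixed value of $ma$ in $(0,2)$, the formula fails for a flat wall that contains no lattice point and a suitable $SU(2)$ connection (Theorem~\ref{thm:cutoff}). Finally, the range $m_0\le m\le(2-\delta)/a$ is recovered if the step $\hk$ is replaced by a smooth profile (Theorem~\ref{thm:smooth}).

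We quote the continuum identity between the spectral flow and the APS index. Our tools are classical. The edge state is that of Jackiw and Rebbi \cite{JR}; for the large mass limit on hypersurfaces see \cite{MOP}. We improve it by a corrector, as in homogenization, and apply the Feshbach--Schur reduction with a weighted resolvent estimate in the spirit of \cite{AH}. Norm resolvent convergence of free Wilson-type operators is proved in \cite{CGJ,Nak}, and the smooth profile is a Witten deformation \cite{Wit}.

Two questions remain open. We do not know the optimal range for $d=2$, where $Y$ carries no form of degree $3$. Also, Theorem~\ref{thm:sharp} uses the freedom in the values of $\hk$ on $Y$. For a fixed hypersurface that avoids the lattice, our results only place the general threshold between $a^{-4/5}$ and $a^{-1}$.

Section~\ref{sec:setup} introduces the operators, and Section~\ref{sec:compare} compares the lattice with the continuum. Section~\ref{sec:edge} constructs the lattice edge states. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:opt} contains the counterexamples, and Section~\ref{sec:smooth} treats smooth walls.

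\section{Domain-wall fermion Dirac operators on a lattice}\label{sec:setup}

\subsection{Wilson Dirac operators}
We use the setting of \cite{Src}. Let $X=(\R/\Z)^d$ with $d$ even. Let $E\to X$ be a graded Clifford module bundle with grading $\gamma$, Clifford multiplication $\sigma$ and Clifford connection $\nabla$. Put $\Gamma_j=\gamma\sigma(e_j)$ and $\Gamma(\xi)=\sum_j\xi_j\Gamma_j$. Then $\gamma,\Gamma_1,\dots,\Gamma_d$ are parallel anticommuting selfadjoint involutions, and the Dirac operator is $D=\gamma\Gamma(\nabla)$.

Let $a=1/N$ and $\hat X=(a\Z/\Z)^d$. Sums over $\hat X$ carry the weight $a^d$. Let $T_j$ be the shift by $ae_j$, with parallel transport along the link. Set
\begin{gather*}
\nabla^f_j=\frac{T_j-1}{a},\qquad \hn_j=\frac{T_j-T_j^{-1}}{2a},\qquad W=\frac a2\sum_j(\nabla^f_j)^*\nabla^f_j,\\
\cD=\Gamma(\hn)+W,\qquad \DW=\gamma\cD .
\end{gather*}
The lattice $L^2_1$ norm is defined using $\nabla^f$. By \cite[Theorem 4.7]{AS}, for small $a$,
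\begin{equation}\label{eq:ell}
\sum_j\|\nabla^f_j\phi\|^2\le2\|\DW\phi\|^2+C\|\phi\|^2 .
\end{equation}
For a Hermitian matrix, $\eta$ is the number of positive eigenvalues minus the number of negative ones. Since $\operatorname{Re}\cD=W\ge0$, the operator $\DW+m\gamma$ is invertible for $m>0$, with inverse of norm at most $1/m$. Letting $m\to\infty$ shows that its $\eta$ is zero.

\subsection{Domain walls and the APS index}
Let $Y$ be a smooth closed hypersurface that divides $X$ into $X_+$ and $X_-$. Fix a smooth function $u$ with $\pm u>0$ on $X_\pm\setminus Y$ that equals the signed distance in a collar of $Y$. Put $n=\nabla u$, $\kappa=\sgn u$ and $Y_t=\{u=t\}$. On $E|_Y$ define
\[
\tilde B=\sum_\alpha\sigma(e_\alpha)\nabla_{e_\alpha}-\tfrac12(\Div n)\,\sigma(n),
\]
where $(e_\alpha)$ is an orthonormal frame of $TY$. This operator is selfadjoint and elliptic, and it anticommutes with $\gamma$. The commutator of the sum with $\Gamma(n)$ is $(\Div n)\gamma$, so $\tilde B$ commutes with $\Gamma(n)$ and anticommutes with $\sigma(n)$. The canonical boundary operator, which defines the APS condition, is $B_c=\sigma(n)^{-1}\tilde B$. Let $B$ be the restriction of $\tilde B$ to $E_Y=\ker(1+\Gamma(n))$. We assume throughout that $B_c$, or equivalently $B$, is invertible, and we put $\lambda_0=\min\operatorname{spec}|B|$.

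\begin{definition}
A \emph{lattice wall of width $L$} is a function $\hk\colon\hat X\to[-1,1]$ that equals $\kappa$ wherever $|u|>La$. Its domain-wall operator is $H=\DW-m\hk\gamma$.
\end{definition}

The walls of \cite{Src} are those of width $0$. For $t\in[-1,1]$ put $\kappa_t=\frac{1+t}2\kappa-\frac{1-t}2$, and define $\hk_t$ likewise. Downward crossings count positively in the spectral flow, so that
\[
\SF[\DW-m\hk_t\gamma]=-\tfrac12\eta(H)
\]
when $H$ is invertible. The following is proved in \cite{FFMOYY} for product collars and in \cite[Theorem 4]{Src} in general.

\begin{theorem}\label{thm:cont}
For all sufficiently large $m$, $\SF[D-m\kappa_t\gamma]=\Ind(D|_{X_+})$.
\end{theorem}

\section{From lattice to continuum}\label{sec:compare}

In Sections~\ref{sec:compare}--\ref{sec:main} we measure lengths in units of $1/m$ unless stated otherwise. Put
\[
h=ma,\qquad \ep=1/m,
\]
and assume that both are small. The lattice spacing is now $h$ and the mass is $1$. The curvature of $E$ is $O(\ep^2)$, $\nabla^kn=O(\ep^k)$, and $|B|\ge\ep\lambda_0$. We write $H_c=D-\kappa\gamma$ and $\langle x\rangle=1+|x|$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $E,\nabla,Y,L$.

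\subsection{Interpolation}
Let $\iota$ extend a lattice section from each site to the cube of side $h$ centred there, by radial parallel transport. It is an isometry into $L^2(X,E)$.

\begin{lemma}\label{lem:cons}
For a lattice section $\phi$ and $\psi\in L^2_1(X,E)$,
\begin{align*}
|\ip{\iota\phi}{D\psi}-\ip{\DW\phi}{\iota^*\psi}|&\lesssim h\|\phi\|_{L^2_1}\|\psi\|_{L^2_1},\\
|\ip{\iota\phi}{\kappa\gamma\psi}-\ip{\hk\gamma\phi}{\iota^*\psi}|&\lesssim h^{1/2}\|\phi\|\,\|\psi\|_{L^2_1}.
\end{align*}
\end{lemma}
\begin{proof}
Let $U_j^t$ be the covariant translation of $L^2(X,E)$ by $te_j$. Loops of length $O(h)$ have holonomy $1+O(h^2)$. Hence $\iota^*U_j^{\pm h}-T_j^{\pm1}\iota^*=O(h^2)$, and $\|(U_j^t-1)\iota\phi\|\lesssim h\|\phi\|_{L^2_1}$ for $|t|\le h$. The first fact gives $\|\iota^*\psi\|_{L^2_1}\lesssim\|\psi\|_{L^2_1}$, which bounds the Wilson term. It also gives $\hn_j\iota^*\psi=\iota^*A_j\nabla_j\psi+O(h)\|\psi\|$, where $A_j$ is the mean of $U^t_j$ over $|t|\le h$. Moving $A_j$ onto $\iota\phi$ proves the first estimate. The second follows from the trace inequality, because $\kappa$ differs from the piecewise constant extension of $\hk$ only where $|u|\lesssim h$.
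\end{proof}

This recovers the fixed-mass theorem of \cite{Src} in the form we need.

\begin{corollary}\label{cor:fixed}
Fix $m$ and let $a\to0$. The eigenvalues of $\DW-m\hk_t\gamma$ in bounded intervals converge, with multiplicities and uniformly in $t$, to those of $D-m\kappa_t\gamma$. If $D-m\kappa\gamma$ is invertible, the two spectral flows agree for small $a$. The same holds if $\kappa$ is replaced by a smooth function and $\hk$ by its restriction.
\end{corollary}
\begin{proof}
Call the two operators $H_t$ and $H_{c,t}$. Apply Lemma~\ref{lem:cons} with $\phi=(H_t+i)^{-1}F$ and $\psi=(H_{c,t}-i)^{-1}F'$. By \eqref{eq:ell} and $\|(1-\iota\iota^*)\psi\|\lesssim h\|\psi\|_{L^2_1}$, the operator $\iota(H_t-i)^{-1}\iota^*$ converges in norm to $(H_{c,t}-i)^{-1}$, uniformly in $t$. For smooth $\kappa$ the error in the mass term is $O(h)$ in operator norm.
\end{proof}

\subsection{A weighted resolvent estimate}
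The weight
\[
w=1+h^{-1}(1+|u|/h)^{-3/2}
\]
is the sum of $1$ and an approximate delta function on $Y$. It satisfies $1\le w\le2/h$ and
\begin{equation}\label{eq:w}
w(x)\lesssim(1+|x-y|/h)^{3/2}\,w(y),\qquad \int_{B(x,r)}w\lesssim r^{d-1}\quad(h\le r\le1).
\end{equation}
The last bound also holds for lattice sums.

\begin{lemma}\label{lem:weight}
The operators $w^{1/2}(D+\gamma)^{-1}w^{1/2}$ and $w^{1/2}(\DW+\gamma)^{-1}w^{1/2}$ have norm $O(1)$.
\end{lemma}
\begin{proof}
Since $w-1$ has integral $4$ in $u$,
\begin{equation}\label{eq:trace}
\|w^{1/2}\psi\|\lesssim\|\psi\|+\sup_{|t|\le1}\|\psi\|_{L^2(Y_t)}\lesssim\|\psi\|_{L^2_1}.
\end{equation}
Let $F=(D+\gamma)\psi$. By duality, $\|\psi\|\lesssim\|w^{-1/2}F\|$. Trivialize $E$ along the normals to $Y$. In the collar,
\begin{equation}\label{eq:collar}
D=\sigma(n)\partial_u+\tilde B+R,\qquad |R\psi|\lesssim\ep|u||\nabla\psi|+\ep|\psi| .
\end{equation}
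Let $\zeta(u)$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. As $u^2w\lesssim1$ on its support, the elliptic estimate for $u\zeta\psi$ gives
\[
\|u\zeta\nabla\psi\|\lesssim\|u\zeta F\|+\|\psi\|\lesssim\|w^{-1/2}F\|.
\]
Therefore $F'=(\partial_u+B_c)(\zeta\psi)$ satisfies $\int\|F'\|_{L^2(Y)}\,du\lesssim\|w^{-1/2}F\|$. Integrate this equation from the left on the positive spectral subspace of $B_c$, and from the right on the negative one. We obtain $\sup_t\|\zeta\psi\|_{L^2(Y_t)}\lesssim\|w^{-1/2}F\|$, and \eqref{eq:trace} proves the first claim.

Lemma~\ref{lem:cons} and \eqref{eq:ell} give $(\DW+\gamma)^{-1}-\iota^*(D+\gamma)^{-1}\iota=O(h)$. The second claim follows, since $w\le2/h$ and $w$ varies by a bounded factor on each cube.
\end{proof}

\subsection{Two classes of functions}
We now consider functions on $X$ or $\hat X$ that are real, vector valued, or valued in the real algebra generated by the $\Gamma_j$. On these, $\nabla,\hn,W,\cD$ act with the trivial connection.

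\begin{definition}
We write $F\in\cT$ if $\|w^{1/2}F\|_{L^2(B(x,1))}\le C_l\langle u(x)\rangle^{-l}$ for all $x$ and $l$, uniformly in $h,\ep,\hk$. We write $F\in\cS$ if the same holds with $w^{-1/2}$ in place of $w^{1/2}$.
\end{definition}

Thus $h\cS\subset\cT\subset\cS=w\cT$. Functions that are $O(\langle u\rangle^{-l})$ for all $l$ lie in $\cT$. Elements of $\cS$ and of $\cS\cdot\cT$ have $L^1$ norm $O(\langle u(x)\rangle^{-l})$ on $B(x,1)$.

An operator between functions on $X$ or $\hat X$ is called \emph{smoothing} if its kernel is $O(h^{-d}(1+|x-y|/h)^{-l})$ for all $l$. Fix a real even Schwartz function $\varphi$ with $\hat\varphi=1$ on $|p|\le\frac12$ and $\hat\varphi=0$ on $|p|\ge1$. Let $\Phi$ be convolution with $h^{-d}\varphi(\cdot/h)$. It takes functions on $X$ or $\hat X$ to trigonometric polynomials, which we regard as functions on either space. The operators $\Phi$, $h\nabla\Phi$ and $h\cD\Phi$ are smoothing.

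Let $S^k$ be the class of lattice multipliers whose periodic symbols satisfy $|\partial^\alpha t(p)|\le C_\alpha\langle p\rangle^{k-|\alpha|}$ on $[-\pi/h,\pi/h]^d$. Then $hS^{k+1}\subset S^k$. For $k=\pm1$, a dyadic decomposition bounds the kernel by $C_l(h+|x|)^{-d-k}\langle x\rangle^{-l}$. Let $\cG$ consist of the sums of a bounded constant, an element of $hS^1$ and an element of $S^{-1}$.

Let $\partial_j$ and $K_1$ be the lattice multipliers with symbols $ip_j\hat\varphi(hp/2)$ and $\hat\varphi(hp/2)/(1+|p|^2)$. On the image of $\Phi$ they agree with $\nabla_j$ and with $K=(1-\nabla^2)^{-1}$. The $\partial_j$ are real and antisymmetric, and $h\partial_j$ is smoothing. Put
\[
\hat K=\bigl((W+1)^2-\hn^2\bigr)^{-1},\qquad\text{so that}\qquad(\cD+1)^{-1}=(W+1-\Gamma(\hn))\hat K .
\]
Finally let $\tk=\tanh(u/h)$ and $v=h^{-1}(1-\tk^2)$. Then $\nabla\tk=vn$ and $0\le v\lesssim w$.

\begin{lemma}\label{lem:map}
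\begin{enumerate}
\item Smoothing operators preserve $\cS$ and $\cT$. If $F\in\cT$ on $X$, then $\Phi(\tk F)-\hk\,\Phi F\in h\cS$.
\item $K$ and $\nabla K$ map $\cS$ into $\cT$.
\item Elements of $\cG$ preserve $\cS$.
\item The following lattice multipliers belong to $h\cG$:
\begin{gather*}
M_1=\hat K-\Phi K\Phi,\qquad M_2=(\cD+1)^{-1}-\Phi(1-\Gamma(\nabla))K\Phi,\\
M_3=(\cD-\Gamma(\partial))K_1 .
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
All kernels decay rapidly for $|x-y|\ge1$, so in (1)--(3) it suffices to prove the global weighted bounds.

(1) Use Schur's test, \eqref{eq:w}, and $|\tk(y)-\hk(x)|\lesssim hw(x)(1+|x-y|/h)^{3/2}$.

(2) Apply Lemma~\ref{lem:weight} with the trivial connection. In that case $(D+\gamma)^{-1}\gamma=(1-\Gamma(\nabla))K$.

(3) A kernel from $hS^1$ is summable against $(1+|x|/h)^{3/4}$, so Schur's test applies. For a kernel $k$ from $S^{-1}$, put $k_s=(h+|x|)^{s-d}\langle x\rangle^{-l}$ with $l$ large. Then
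\[
|k*F|^2\lesssim(k_{3/2}*w)\,\bigl(k_{1/2}*(w^{-1}|F|^2)\bigr).
\]
The first factor is bounded by \eqref{eq:w}, and $k_{1/2}$ is summable. Hence $\|k*F\|\lesssim\|w^{-1/2}F\|$.

(4) Where $|hp|\ge\frac14$, all three symbols satisfy the bounds of $h^2S^1$. Where $|hp|\le\frac12$,
\[
W=\tfrac h2|p|^2+h^3S^4,\quad \hn=ip+h^2S^3,\quad \hat K=(1+|p|^2)^{-1}+hS^{-2}+h^2S^0 .
\]
There, modulo $hS^{-1}+h^2S^1$, the symbol of $M_1$ is $0$ and those of $M_2$ and $M_3$ are $h/2$.
\end{proof}

\section{Edge states on the lattice}\label{sec:edge}

\subsection{Extension from the wall}
Let $\cE\subset L^2(Y,E_Y)$ be the spectral subspace on which $|B|\le1$. For $f,g\in\cE$ put
\[
\|f\|_s=\||B|^sf\|,\qquad\cN(f,g)=\|f\|_0\|g\|_1+\|f\|_1\|g\|_0 .
\]
Extend $f$ by parallel transport along the normals and multiply by a cutoff that equals $1$ near $Y$, is supported in the collar, and is fixed in the original units. Call the result $\tf$. Let $P$ be $\frac12(1-\Gamma(n))$ times a slightly larger cutoff. Then
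\[
P\tf=\tf,\qquad(1+\Gamma(n))P=0,\qquad\nabla P=O(\ep),\qquad(\tf,\gamma\tg)=0\ \text{pointwise}.
\]
Since $B$ is elliptic and invertible, $\|\nabla^k\tf\|_{L^2(Y_t)}\le C_k\|f\|_k$ in the original units, and this inequality is scale invariant. For $s=0,1$ define
\[
[f]_s(x)=\sup_y\,\langle x-y\rangle^{-2d}\sum_{s\le k\le3}|\nabla^k\tf(y)| .
\]
These functions vary by a bounded factor on unit balls. The Sobolev inequality on unit balls and $|B|\le1$ give
\begin{equation}\label{eq:max}
\int_X\langle u\rangle^{-2}[f]_s^2\lesssim\|f\|_s^2 .
\end{equation}
We will combine \eqref{eq:max} with the local bounds defining $\cS$ and $\cT$ without further comment.

Write $D\tg=\widetilde{Bg}+e(g)$. In the original units, $e(g)$ is $-\frac12(\Div n)\gamma\tg$ plus $u$ times a first order operator applied to $g$. In the present units it follows that
\begin{equation}\label{eq:e}
|e(g)|\lesssim\ep\langle u\rangle^{2d+1}[g]_0,\qquad\|(\tf,e(g))\|_{L^1(Y_t)}\lesssim\ep|t|\,\|f\|_0\|g\|_1 .
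\end{equation}

\subsection{The corrector}
Let $\rho=\cosh(u/h)^{-h}$. As a function of $u$ it satisfies $\rho'=-\tk\rho$, $|\rho''|\lesssim w\rho$ and $\rho=e^{-|u|}(1+O(h))$. We write $\equiv$ for equality modulo $h^2\cS+\ep\cT$.

\begin{proposition}\label{prop:corr}
There is a lattice function $\Psi=\alpha-\Gamma(\beta)\in h\cT$, with $\alpha$ and $\beta$ real, such that for $f,g\in\cE$:
\begin{enumerate}
\item $\bigl((\cD-\hk)(\rho+\Psi)\bigr)P\equiv0$;
\item $|\ip{\Psi\tf}{\rho\tg}|\lesssim(h^2+\ep h)\|f\|_0\|g\|_0$;
\item $\bigl|h^d\sum_{\hat X}\sum_{i,j,k}F_{ijk}\,\beta_i\hn_j\beta_k\bigr|\lesssim h^2\cN(f,g)$, where $F_{ijk}=(\tf,\gamma\Gamma_i\Gamma_j\Gamma_k\tg)$ for distinct $i,j,k$ and $F_{ijk}=0$ otherwise.
\end{enumerate}
\end{proposition}

The sum in (3) is the potential of degree $3$. Its summand has size $h^2$, so the gain in (3) is the derivative on $f$ or $g$.

\begin{proof}
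We use repeatedly that, for a smoothing operator $A$, the map $F\mapsto(AF)P-A(FP)$ is $\ep h$ times a smoothing operator.

\emph{Step 1: reduction to a scalar error.} Let $\omega=\Phi(\int_0^u\rho)$. The first two derivatives of $\int_0^u\rho$ are in $\cT$, and the third is in $\cS$. Taylor's formula and Lemma~\ref{lem:map}(1) give
\begin{equation}\label{eq:taylor}
\begin{gathered}
\Phi\rho-\rho,\quad(\hn-\partial)\omega,\quad(W+\tfrac h2\partial^2)\omega\in h^2\cS,\\
(W^2-\hn^2+\partial^2)\omega\in h\cS,\qquad\partial^2\omega+\Phi(\tk\rho)\in\ep\cT,\qquad W\omega\in h\cT.
\end{gathered}
\end{equation}
Since $\partial\omega=\Phi(\rho n)$, we can define
\[
\Psi_A=\Phi\rho+W\omega-\Gamma(\hn-\partial)\omega=(W-\Gamma(\hn))\omega+\Phi\bigl(\rho(1+\Gamma(n))\bigr).
\]
The second expression gives $(\cD\Psi_A)P\equiv\bigl((W^2-\hn^2)\omega\bigr)P$. Hence $((\cD-\hk)\Psi_A)P\equiv-qP$, where
\[
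q=\hk(\Phi\rho+W\omega)-\Phi(\tk\rho)-(W^2-\hn^2+\partial^2)\omega .
\]
The function $q$ is real. It lies in $h\cS$ by \eqref{eq:taylor} and Lemma~\ref{lem:map}(1).

\emph{Step 2: removal of the scalar error.} On $X$ solve
\[
(-\nabla^2+\tk^2+v)\chi=\Phi q .
\]
The potential equals $1+(1-h)v\ge1$, so $|\chi|\le K|\Phi q|$ by the maximum principle. By Lemma~\ref{lem:map}(2), $\chi\in h\cT$, and so $v\chi\in h\cS$. Since
\[
\chi=K\Phi q-(1-h)K(v\chi),
\]
we also have $\nabla\chi\in h\cT$. Put
\[
\Theta=-\Gamma(\nabla)\chi-\tk\chi,\qquad Z=\Theta-(1-\Gamma(\nabla))K\Phi q .
\]
Both are in $h\cT$. Direct computation gives
\begin{align*}
(\Gamma(\nabla)-\tk)\Theta&=\Phi q-v\chi(1+\Gamma(n)),\\
(\Gamma(\nabla)+1)Z&=(1+\tk)\Theta-v\chi(1+\Gamma(n)).
\end{align*}
In particular $\Gamma(\nabla)\Theta\in h\cS$. Define $\Psi_B=(\cD+1)^{-1}q+\Phi Z$. Then
\begin{equation}\label{eq:PsiB}
\Psi_B-\Phi\Theta=M_2q\in h^2\cS .
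\end{equation}
Next let
\[
\Xi=(1+\Gamma(\nabla))(ZP)=(1+\tk)\Theta P+\sum_j\Gamma_jZ\nabla_jP.
\]
Since $ZP=K(1-\Gamma(\nabla))\Xi$,
\[
((\cD+1)\Phi Z)P\equiv(\cD+1)\Phi(ZP)=\Phi\Xi+M_3\Phi(1-\Gamma(\nabla))\Xi .
\]
The operator $\Phi(1-\Gamma(\nabla))$ sends the first term of $\Xi$ into $h\cS$, because $\Gamma(\nabla)\Theta$ and $v\Theta$ lie in $h\cS$. It sends the second term, which lies in $\ep h\cT$, into $\ep\cT$. So the term containing $M_3$ is in $h^2\cS+\ep h\cS$ and is $\equiv0$. By Lemma~\ref{lem:map}(1) and \eqref{eq:PsiB}, $\Phi\Xi\equiv(1+\hk)\Psi_BP$. Therefore
\[
((\cD-\hk)\Psi_B)P=\bigl(q+(\cD+1)\Phi Z-(1+\hk)\Psi_B\bigr)P\equiv qP .
\]
Set $\Psi=\Psi_A+\Psi_B-\rho$. It lies in $h\cT$ and satisfies (1). It has the form $\alpha-\Gamma(\beta)$ with
\begin{equation}\label{eq:beta}
\beta=(\hn-\partial)\omega+\hn\chi_1+\partial\chi_2,\qquad\chi_1=\hat Kq,\quad\chi_2=-(1-h)\Phi K(v\chi).
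\end{equation}
Both $\chi_1$ and $\chi_2$ are in $h\cT$ by Lemma~\ref{lem:map}.

\emph{Step 3: proof of (2).} By \eqref{eq:taylor} and \eqref{eq:PsiB}, $\Psi$ equals $\Phi(\Theta+\frac h2\tk\rho)$ modulo $h^2\cS+\ep h\cT$. Move $\Phi$ to the other factor in the lattice sum. That factor is Lipschitz, and $\Phi$ maps the lattice function $1$ to $1$ by Poisson summation. So, up to an error of the allowed size, the sum equals
\[
\int_X\bigl((\Theta+\tfrac h2\tk\rho)\tf,\rho\tg\bigr)=\int_X\partial_u\bigl(\rho\chi-\tfrac h4\rho^2\bigr)\,(\tf,\tg).
\]
Here we used $(\Gamma(\xi)\tf,\tg)=-(\xi\cdot n)(\tf,\tg)$. Integrate by parts in $u$. The derivative falls on the volume density or on the cutoff, which gives $O(\ep h)\|f\|_0\|g\|_0$.

\emph{Step 4: proof of (3).} Let $\Omega_{jk}=\hn_j\beta_k-\hn_k\beta_j$. All multipliers commute, so \eqref{eq:beta} gives
\[
\Omega=(\hn-\partial)\wedge\partial(\chi_2-\omega),\qquad\hn\wedge\Omega=0,\qquad\partial\wedge\Omega=0 .
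\]
We have $\Omega\in h\cS$. For the $\omega$ part this follows from \eqref{eq:taylor}, as $h\partial$ is smoothing. For the $\chi_2$ part it follows from $(\hn_j-\partial_j)\partial_kK_1\in h^2S^2\subset\cG$.

The sum in (3) is $\frac12h^d\sum F_{ijk}\beta_i\Omega_{jk}$. Each term of $\beta$ has the form $A\psi$, where $A$ is an antisymmetric vector of multipliers with $A\wedge\Omega=0$. Summation by parts shows that $\sum A_i(F_{ijk}\psi)\,\Omega_{jk}=0$. So we may replace $F_{ijk}A_i\psi$ by $[F_{ijk},A_i]\psi$. With $b=[f]_0[g]_1+[f]_1[g]_0$,
\[
|\nabla F(y)|+|\nabla^2F(y)|\lesssim\langle x-y\rangle^{4d}\,b(x).
\]
For $\psi=\chi_1,\chi_2$ the commutator is thus bounded by $b$ times an element of $h\cT$. For $\psi=\omega$, the kernel of $A=\hn-\partial$ has vanishing first moments, and $\omega$ is bounded and Lipschitz. Expanding $(F(x)-F(y))\omega(y)$ to first order in $y-x$ shows that the commutator is $O(hb)$. Pairing with $\Omega\in h\cS$ proves (3).
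\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{The effective operator}
Define $Jf=(\rho+\Psi)\tf$ on $\hat X$ and $J_0f=e^{-|u|}\tf$ on $X$, for $f\in\cE$. Then
\begin{equation}\label{eq:J}
\begin{gathered}
\|\iota Jf-J_0f\|\lesssim h\|f\|_0,\qquad\|w^{1/2}Jf\|\lesssim\|f\|_0,\\
J^*J=1+O(h+\ep).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:form}
Let $r=HJ-JB$. For $f,g\in\cE$,
\begin{gather}
\|rg\|\lesssim(h+\ep)\|g\|_0,\qquad\|w^{-1/2}rg\|\lesssim(h^2+\ep)\|g\|_0+h\|g\|_1,\label{eq:res}\\
|\ip{Jf}{HJg}-\ip f{Bg}|\lesssim(h^2+\ep)\cN(f,g)+h\|f\|_{1/2}\|g\|_{1/2}.\label{eq:form}
\end{gather}
\end{proposition}
\begin{proof}
For a Clifford valued lattice function $F$ we have the product rule
\begin{gather*}
H(F\tg)=\gamma((\cD-\hk)F)\tg+C(F,g),\\
C(F,g)(z)=\frac1{2h}\sum_{j,\pm}\gamma(\pm\Gamma_j-1)F(z\pm he_j)\,(T_j^{\pm1}\tg-\tg)(z).
\end{gather*}
Both $C(\Psi,g)$ and $C(\rho,g)-\rho D\tg$ are bounded by $[g]_1$ times an element of $h\cT$. Now \eqref{eq:res} follows from Proposition~\ref{prop:corr}(1) and \eqref{eq:e}.

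For \eqref{eq:form}, consider first $\ip{\rho\tf}{H\rho\tg}$. The mass term vanishes pointwise. The Wilson term is $\frac h2\sum_j\ip{\nabla^f_j(\rho\tf)}{\gamma\nabla^f_j(\rho\tg)}$. We have
\[
2\gamma=\{\gamma,1+\Gamma(n)\},\qquad(1+\Gamma(n))\nabla^f_j(\rho\tg)=O(\ep\rho[g]_0),
\]
and likewise for $f$. So the Wilson term is $O(\ep h)\|f\|_0\|g\|_0$. The remaining term is a sum over the links $z'=z+he_j$:
\[
h^d\sum_{z,j}\frac{\rho(z)\rho(z')}{2h}\Bigl[\bigl(\tf(z),\sigma(e_j)\tg(z')\bigr)-\bigl(\tf(z'),\sigma(e_j)\tg(z)\bigr)\Bigr],
\]
with the fibres identified along each link. Expand about the midpoints of the links and apply the midpoint rule. Every error term carries a derivative of $\tf$ or $\tg$, and $|\nabla^2\rho|\lesssim w\rho$. So the sum equals
\[
\tfrac12\int_X\rho^2\bigl[(\tf,D\tg)+(D\tf,\tg)\bigr]+O(h^2)\cN(f,g).
\]
The volume density is $1+O(\ep u)$. By \eqref{eq:e}, the integral term is $c_\rho\ip f{Bg}+O(\ep)\cN(f,g)$, with $c_\rho=\int_\R\rho^2du=1+O(h)$. Since $\ep\|f\|_0\|g\|_0\lesssim\|f\|_{1/2}\|g\|_{1/2}$, all these errors are allowed in \eqref{eq:form}.

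The other terms of $\ip{Jf}{HJg}$ are
\[
\ip{\Psi\tf}{H(\rho+\tfrac12\Psi)\tg}+\ip{H(\rho+\tfrac12\Psi)\tf}{\Psi\tg}.
\]
Apply the product rule. The contribution of $C(\Psi,\cdot)$ is $O(h^2)\cN$. That of $C(\rho,g)$ is $\ip{\Psi\tf}{\rho\widetilde{Bg}}$ up to $O(h^2\cN+\ep h\|f\|_0\|g\|_0)$, and it is controlled by Proposition~\ref{prop:corr}(2); the same holds for $C(\rho,f)$. There remains
\[
\ip{\tf}{(\gamma\Lambda+(\gamma\Lambda)^*)\tg},\qquad\Lambda=(\alpha+\Gamma(\beta))\,(\cD-\hk)(\rho+\tfrac12\Psi).
\]
The function $\Lambda$ is a \emph{real} combination of products of at most three distinct $\Gamma_j$. Its scalar part does not contribute, as $(\tf,\gamma\tg)=0$. The parts of degree $1$ and $2$ cancel, because $\gamma\Gamma_i$ and $\gamma\Gamma_i\Gamma_j$ ($i\ne j$) are skewadjoint. The part of degree $3$ is $-\frac12\sum\beta_i(\hn_j\beta_k)\Gamma_i\Gamma_j\Gamma_k$, summed over distinct indices. Proposition~\ref{prop:corr}(3) bounds its contribution by $O(h^2)\cN$.
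\end{proof}

\begin{proposition}\label{prop:coer}
If $\phi\perp J\cE$, then $\|H\phi\|\gtrsim\|\phi\|$.
\end{proposition}
\begin{proof}
We first show that in the continuum
\begin{equation}\label{eq:dist}
\dist(\psi,J_0\cE)\le C\|H_c\psi\|+C\ep^{1/2}\|\psi\| .
\end{equation}
On $\R\times Y$ let $H_{\rm cyl}=\sigma(n)\partial_u-\kappa\gamma+\tilde B$. Its square is the sum of the commuting operators $\tilde B^2$ and $-\partial_u^2+1+2\Gamma(n)\delta(u)$. The latter has kernel $e^{-|u|}L^2(Y,E_Y)$, and the rest of its spectrum is $[1,\infty)$. Hence $\|H_{\rm cyl}\psi\|\ge\dist(\psi,e^{-|u|}\cE)$.

Split $\psi$ with a cutoff in $\ep^{1/2}u$, at the cost of $O(\ep^{1/2})\|\psi\|$. On the piece supported away from $Y$ we have $H_c^2=D^2+1$. On the other piece, \eqref{eq:collar} bounds the difference between $H_c$ and $H_{\rm cyl}$ by $O(\ep^{1/2})\|\psi\|_{L^2_1}$. Since $\|\psi\|_{L^2_1}\lesssim\|H_c\psi\|+\|\psi\|$, we obtain \eqref{eq:dist}.

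Now let $\phi\perp J\cE$ with $\|\phi\|=1$ and $\|H\phi\|\le1$. Then $\|\phi\|_{L^2_1}\lesssim1$ by \eqref{eq:ell}, and $\dist(\iota\phi,J_0\cE)\ge1-O(h)$ by \eqref{eq:J}. Write $\iota\phi=\psi_<+\psi_>$ according to $|H_c|\le1/(2C)$ and $|H_c|>1/(2C)$. By \eqref{eq:dist}, $\dist(\psi_<,J_0\cE)\le\frac12+O(\ep^{1/2})$. So $\|\psi_>\|\ge\frac14$. On the other hand, Lemma~\ref{lem:cons} with $\psi=H_c^{-1}\psi_>$ gives $\|\psi_>\|\lesssim\|H\phi\|+h^{1/2}$.
\end{proof}

\subsection{Main theorem}
The statement is in the original units.

\begin{theorem}[APS index of the lattice Dirac operator]\label{thm:main}
Assume that the boundary operator is invertible, and fix $L\ge0$. There are constants $m_0,c>0$, depending only on $E,\nabla,Y,L$, with the following property. If
\[
m_0\le m\le c\,a^{-4/5}
\]
and $\hk$ is a lattice wall of width $L$, then $\DW-m\hk\gamma$ has no eigenvalue in $[-\lambda_0/2,\lambda_0/2]$, and
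\[
\SF[\DW-m\hk_t\gamma]=\SF[D-m\kappa_t\gamma]=\Ind(D|_{X_+}).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
Put
\[
\vartheta=h^2\ep^{-1/2}+\ep^{1/2}=(a^4m^5)^{1/2}+m^{-1/2}.
\]
By the choice of $m_0$ and $c$ we may assume that $\vartheta$ is as small as we like. Note that $h\le\vartheta$. In the rescaled units we must show that $H-\lambda$ is invertible for $|\lambda|\le\ep\lambda_0/2$.

Let $\Pi$ be the orthogonal projection onto $(J\cE)^\perp$. For $\phi$ in its image, $\ip{Jf}{H\phi}=\ip{rf}\phi$. By \eqref{eq:res} and Proposition~\ref{prop:coer}, the operator
\[
H'=\Pi(H-\lambda)\Pi+(1-\Pi)
\]
has an inverse $R$ of norm $O(1)$. Since $\|H(1-\Pi)\|\lesssim1$, we can write $H'=\DW+\gamma+A$ with $\|A\|\lesssim1$. With $R_0=(\DW+\gamma)^{-1}$ we have
\[
R=R_0-R_0AR_0+R_0ARAR_0 .
\]
Lemma~\ref{lem:weight} and $w\ge1$ give $\|w^{1/2}Rw^{1/2}\|\lesssim1$. By \eqref{eq:J}, the same bound holds for $1-\Pi$, and hence for $\Pi R\Pi=R-(1-\Pi)$.

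The operator $H-\lambda$ is invertible if and only if its Schur complement
\[
Q(f,g)=\ip{Jf}{(H-\lambda)Jg}-\ip{rf}{\Pi R\Pi\,rg}
\]
is nondegenerate on $\cE$. On $\cE$ we have $\|f\|_0\lesssim\ep^{-1/2}\|f\|_{1/2}$ and $\|f\|_1\le\|f\|_{1/2}$. Therefore \eqref{eq:J} and Proposition~\ref{prop:form} yield
\[
|Q(f,g)-\ip f{(B-\lambda)g}|\lesssim\vartheta\,\|f\|_{1/2}\|g\|_{1/2}.
\]
For $f=\sgn(B)g$ we have $\ip f{(B-\lambda)g}\ge\frac12\|g\|_{1/2}^2$. So $Q$ is nondegenerate for small $\vartheta$, which proves the gap.

Return to the original units. By Corollary~\ref{cor:fixed}, the gap passes to $D-m\kappa\gamma$ for each $m\ge m_0$. The continuum spectral flow is thus constant for $m\ge m_0$, and it equals the APS index by Theorem~\ref{thm:cont}. The lattice walls of width $L$ form a convex set, so $\eta(H)$ is independent of $\hk$ and of $m\in[m_0,ca^{-4/5}]$. This interval is nonempty only if $a\le(c/m_0)^{5/4}$. After decreasing $c$, Corollary~\ref{cor:fixed} applies at $m=m_0$ and completes the proof.\qed

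\section{Optimality of the mass range}\label{sec:opt}

In this section $d=4$ and $\gamma=\Gamma_1\Gamma_2\Gamma_3\Gamma_4$ acts on $\C^4$. We compute in lattice units, so that the spacing is $1$ and the mass is $h=ma$.

\subsection{The exponent $4/5$}
Let $E=X\times\C^4$ with $\nabla=d+i\pi\,dx_1$, and let $X_+=\{0\le x_4\le\frac12\}$. This is a product cylinder with invertible boundary operator, so its APS index is $0$. Define $\theta\colon\Z/7\to\{\pm1\}$ by
\[
(\theta(0),\dots,\theta(6))=(1,-1,-1,1,-1,1,1).
\]
In \cite{Src} the values of $\kappa$ on $Y$ are arbitrary. For $N\equiv7\pmod{49}$ and $y\in\Z^3$, put
\[
\kappa(y/N,0)=\theta(y_1+2y_2+4y_3),
\]
and put $\kappa=-1$ on the rest of $Y$. This defines a single function $\kappa$, because $y/N=y'/N'$ implies $y\equiv y'\pmod7$. Let $\hk$ be its restriction to $\hat X$.

\begin{theorem}\label{thm:sharp}
There are $c,C>0$ such that in this example, for $N\equiv7\pmod{49}$ and $Ca^{-4/5}\le m\le c/a$,
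\[
c\,(a^4m^5)^3\le-\tfrac12\eta(\DW-m\hk\gamma)\le C\,(a^4m^5)^3 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to the wall.} We use Haynsworth's inertia formula. For invertible Hermitian matrices $G$ and $S$,
\begin{equation}\label{eq:inertia}
\eta(G-ISI^*)=\eta(G)-\eta(S)+\eta(S^{-1}-I^*G^{-1}I).
\end{equation}
It follows by computing $\eta$ of $\left(\begin{smallmatrix}G&I\\I^*&S^{-1}\end{smallmatrix}\right)$ in two ways.

Let $\kappa_0$ be $\hk$ with its values on the layer $z_4=0$ replaced by $0$. Let $H_0$ be the corresponding operator, and let $I$ be extension by zero from the layer. Then $H=H_0-hI\theta\gamma I^*$. The operator $H_0$ decomposes over the tangential momenta $p\in(2\pi\Z^3+\pi e_1)/N$. Put
\[
s=(\sin p_j)_{j\le3},\qquad w_p=\sum_{j\le3}(1-\cos p_j),\qquad P_\pm=\tfrac12(1\pm\Gamma_4).
\]
Then $H_0(p)=\gamma(i\Gamma(s)+A_+P_++A_-P_-)$, where $A_\pm=1+w_p-h\kappa_0-T_4^{\mp1}$, and
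\[
H_0(p)^2=|s|^2+A_+^*A_+P_++A_-^*A_-P_- .
\]
So $H_0(p)$ is invertible if $s\ne0$. It is also invertible if $w_p>h$, since then $\operatorname{Re}(\gamma H_0(p))>0$. These cases cover all our momenta, and the same argument applies along the segment from $\DW+h\gamma$ to $H_0$. Hence $\eta(H_0)=0$. By \eqref{eq:inertia},
\[
\eta(H)=\eta(\theta\gamma-hg),\qquad g=I^*H_0^{-1}I .
\]
From the formula for $H_0(p)^2$,
\[
g(p)=\gamma\bigl(b+i\Gamma(s)(r_+P_++r_-P_-)\bigr),
\]
where
\[
r_\pm=\ip{\delta_0}{(|s|^2+A_\pm^*A_\pm)^{-1}\delta_0},\qquad b=\ip{\delta_0}{A_+(|s|^2+A_+^*A_+)^{-1}\delta_0}\in\R .
\]
(The value of $b$ is the same for both signs because $A_-=A_+^*$.)

\emph{Step 2: bounds on $g$.} Away from $p=0$, the functions $b$ and $r_\pm$ are uniformly Lipschitz and $r_\pm\asymp1$. For small $|p|\ge\pi/N$ we claim that
\begin{equation}\label{eq:rb}
r_\pm\lesssim\frac{h+|p|}{|p|^2},\qquad r_+\lesssim\frac1h,\qquad|b|\lesssim h^{-1/2},\qquad r_-\gtrsim\frac h{|p|^2}\ \text{ if }|p|\le h .
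\end{equation}
Let $\psi=(|s|^2+A_\pm^*A_\pm)^{-1}\delta_0$, so that $r_\pm=\psi(0)=|s|^2\|\psi\|^2+\|A_\pm\psi\|^2$. The first bound follows from
\begin{gather*}
|\psi(0)|^2\le N^{-1}\|\psi\|^2+2\|\psi\|\,\|(T_4-1)\psi\|,\\
\|(T_4-1)\psi\|\le\|A_\pm\psi\|+(w_p+h)\|\psi\|.
\end{gather*}
For the sign $+$, solve the recursion given by $A_+$ from $z_4=-\lfloor N/4\rfloor$ up to $0$. This gives $|\psi(0)|\lesssim h^{-1/2}\|A_+\psi\|+e^{-c'm}\|\psi\|$. As $m\ge N^{4/5}$, we get $r_+\lesssim1/h$, and then $|b|\le\|A_+\psi\|\le r_+^{1/2}$. For the last bound use
\[
r_-\ge|\psi(0)|^2\big/\bigl(|s|^2\|\psi\|^2+\|A_-\psi\|^2\bigr),
\]
which is valid for every $\psi\ne0$. Take the solution of $A_-\psi=0$ with $\psi(0)=1$, truncated at $|z_4|=N/4$. It satisfies $\|\psi\|^2\lesssim1/h$ and $\|A_-\psi\|\lesssim e^{-c'm}$.

\emph{Step 3: a $2\times2$ matrix.} Multiplication by $\theta$ couples only the momenta $k+j\xi$, $j\in\Z/7$, where $\xi=\frac{2\pi}7(1,2,4)$. In each such orbit choose $k$ nearest to $0$. The corresponding subspace consists of the functions $e^{ik\cdot y}F(y_1+2y_2+4y_3)$, and we identify it with $\ell^2(\Z/7)\otimes\C^4$. If $k$ is not small, then $hg=O(h)$ and the orbit contributes $0$ to $\eta(H)$.

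For small $k$ write $g=\gamma(b+R)+g_1$, where $g_1=i\gamma\Gamma(s(k))r_-(k)$ acts on the two-dimensional space of constants with values in the image of $P_-$. By \eqref{eq:rb}, $\|R\|\lesssim1$. So $G=\gamma(\theta-hb-hR)$ is invertible and $\eta(G)=0$. The matrix $(hg_1)^{-1}$ has the eigenvalues $\pm\tau$, where $\tau=(h|s(k)|r_-(k))^{-1}$. By \eqref{eq:inertia} the orbit contributes
\[
\eta\bigl((hg_1)^{-1}-V\bigr),
\]
where $V$ is the compression of $G^{-1}$ to that two-dimensional space.

Put $\theta'=(\theta-hb)^{-1}=\theta+O(h^{1/2})$, and let $\langle\cdot\rangle$ denote compression to the constants. Both $R$ and $\gamma$ exchange the images of $P_\pm$, so the Neumann series gives
\begin{equation}\label{eq:V}
V=h\langle\theta'R\theta'\rangle\gamma+h^3\langle\theta'R\theta'R\theta'R\theta'\rangle\gamma+O(h^5).
\end{equation}
In particular $V=O(h)$. By \eqref{eq:rb}, $\tau\gtrsim|k|/(h^2+h|k|)$. So there is $C_1$ such that the contribution is $0$ for $|k|\ge C_1h^3$.

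Let $|k|\le C_1h^3$. Then $\tau\asymp|k|/h^2$. Replace $k+j\xi$ by $j\xi$ for $j\ne0$, and replace $R$ by $0$ on the mode $j=0$, where it is $O(|k|/h)$. This changes $V$ by $O(|k|)$. The residues $\pm j,\pm2j,\pm4j$ exhaust $\Z/7\setminus\{0\}$, so $b(j\xi)$ and $r_\pm(j\xi)$ do not depend on $j\ne0$. After the replacement, therefore, $\theta'$ is real symmetric and
\[
R=\Gamma(\hn)\bigl(r_+(\xi)P_++r_-(\xi)P_-\bigr),
\]
where $\hn_1,\hn_2,\hn_3$ are the symmetric differences on $\Z/7$ with steps $1,2,4$. These are real antisymmetric, so the first term of \eqref{eq:V} vanishes.

For the second term let $f_i=\theta\cdot\hn_i\theta$ and
\[
c_{ijl}=\langle\theta\hn_i\theta\hn_j\theta\hn_l\theta\rangle=-\tfrac17\sum_{\Z/7}f_i\,\hn_jf_l .
\]
Since $c_{ijl}=-c_{lji}$, the terms with a repeated index cancel in $\sum c_{ijl}\Gamma_i\Gamma_j\Gamma_l$. Multiplication by $2$ preserves $\theta$ and permutes the steps cyclically, so the sum is $6c_{123}\Gamma_1\Gamma_2\Gamma_3$. We compute
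\begin{gather*}
f_1=(-1,1,-1,0,0,1,0),\qquad f_3=(-1,-1,0,0,1,0,1),\\
\hn_2f_3=\tfrac12(0,-1,2,1,1,-1,-2),
\end{gather*}
and find $c_{123}=2/7$. As $\Gamma_1\Gamma_2\Gamma_3\gamma=-\Gamma_4$,
\[
V=\mu+O(h^{7/2}+|k|),\qquad\mu=\tfrac{12}7\,r_+(\xi)^2r_-(\xi)\,h^3\asymp h^3 .
\]
The eigenvalues of $(hg_1)^{-1}-V$ are thus $\pm\tau-\mu+O(h^{1/2}(\tau+\mu))$. The contribution of the orbit is never positive. It is $-2$ if $\tau\le\mu/2$, and $0$ if $\tau\ge2\mu$. The transition occurs at $|k|\asymp h^5$. When $Nh^5=a^4m^5$ is large, the number of momenta in such a ball is comparable to $(Nh^5)^3$.
\end{proof}

\begin{remark}
The same $\hk$ is obtained by ordinary sampling after $\{x_4=0\}$ is replaced by a graph of height $e^{-N}$. These graphs converge to it in $C^\infty$.
\end{remark}

\begin{remark}
By Theorems~\ref{thm:main} and~\ref{thm:sharp}, for large $N\equiv7\pmod{49}$ the operator $H$ has a kernel at some $m\asymp a^{-4/5}$. Take the product with a torus carrying a trivial bundle, and consider sections that are constant along it. This shows that the range for the gap in Theorem~\ref{thm:main} is optimal in every even dimension $d\ge4$.
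\end{remark}

\subsection{Masses at the cutoff scale}
At fixed $ma$ a second effect appears: the velocity of the edge states depends on the direction of the wall.

\begin{theorem}\label{thm:cutoff}
Fix $h\in(0,2)$ and an irrational number $t_*$. Let
\[
X_+=\{x_1+x_2\in[t_*,t_*+\tfrac12]\bmod1\}
\]
and $\hk=\kappa|_{\hat X}$. There is an $SU(2)$ connection on $X\times\C^4\otimes\C^2$ with invertible boundary operator and APS index $0$ such that, for $m=h/a$ and all small $a$, $H$ is invertible and $-\frac12\eta(H)=\pm1$.
\end{theorem}
\begin{proof}
Consider first one wall and the trivial connection. Take sections of the form $e^{i(k(z_1-z_2)+p_3z_3+p_4z_4)}\phi(t)$, with $t=z_1+z_2\in\Z$ and $|k|\le\pi/2$. Let $\hk=1$ for $t\ge0$ and $\hk=-1$ for $t<0$. Let $T$ be the shift in $t$, and put $\mathsf c=\frac12(T+T^{-1})$, $\mathsf s=\frac12(T-T^{-1})$ and $\Gamma_\pm=(\Gamma_1\pm\Gamma_2)/\sqrt2$. Then
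\begin{align*}
\gamma H={}&\sqrt2\cos k\,\Gamma_+\mathsf s+i\sqrt2\sin k\,\Gamma_-\mathsf c+i\Gamma_3\sin p_3+i\Gamma_4\sin p_4\\
&+2-2\cos k\;\mathsf c+w_p-h\hk,\qquad\qquad w_p=2-\cos p_3-\cos p_4 .
\end{align*}
It is Fredholm, since the two constant-mass operators are invertible for $0<h<2$.

Suppose $H\phi=0$ and $\|\phi\|=1$, and put $\nu=\ip\phi{\mathsf c\phi}$. The real part of $\ip\phi{\gamma H\phi}=0$ gives
\[
2\nu\cos k=2+w_p-h\ip\phi{\hk\phi}.
\]
Hence $0<\nu<1$ and $w_p<2$. The imaginary parts of $\ip\phi{\Gamma\gamma H\phi}=0$ for $\Gamma=\Gamma_-,\Gamma_3,\Gamma_4$ give $\nu\sin k=\sin p_3=\sin p_4=0$. So $k=p_3=p_4=0$.

At this momentum, on the subspace $\Gamma_+=-1$, the equation is a recursion with characteristic polynomial
\[
(1+2^{-1/2})z^2-(2-h\hk)z+(1-2^{-1/2}).
\]
For $\hk=1$ both roots lie inside the unit disc, and for $\hk=-1$ exactly one lies outside. So the $\ell^2$ solutions of the recursion form a line. On $\Gamma_+=1$ the roots are inverted and there is no $\ell^2$ solution. The kernel of $H$ is therefore two-dimensional. With $q=(\sqrt2k,p_3,p_4)$, the compression of $H$ to it is $\pm(\nu\sigma_1q_1+\sigma_2q_2+\sigma_3q_3)+O(|q|^2)$, where the $\sigma_j$ are Pauli matrices.

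Now let $\tau_j$ be the Pauli matrices on $\C^2$, and in the original units take
\[
\nabla=d+i\epsilon_0\Bigl(b\,\tau_1\frac{dx_1-dx_2}{\sqrt2}+\tau_2\,dx_3+\tau_3\,dx_4\Bigr).
\]
Here $b$ is a smooth function of $x_1+x_2$, equal to constants $b_1,b_2$ near the two components of $Y$. The operator $H$ still decomposes over the momenta $q=a\xi$, where $\xi\in\sqrt2\pi\Z\times(2\pi\Z)^2$. It is gapped away from the walls, and the bound states of one wall decay exponentially. So its spectrum near $0$ is, up to errors exponentially small in $N$, the union of the spectra of the two walls.

In lattice units the connection is a perturbation of size $O(a)$. By compactness, momenta $q$ away from $0$ contribute no small eigenvalues. For small $q$, first order perturbation theory shows that the small eigenvalues in the original units are those of
\[
\pm\bigl(\nu\sigma_1(\xi_1+\epsilon_0b_i\tau_1)+\sigma_2(\xi_2+\epsilon_0\tau_2)+\sigma_3(\xi_3+\epsilon_0\tau_3)\bigr),\qquad i=1,2,
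\]
up to $O(a(1+|\xi|^2))$. The continuum operator $B$ is given by the same matrices with $1$ in place of $\nu$. Let $2<b_i\le3/\nu$, and choose $\epsilon_0$ so small that only $\xi=0$ can produce a zero eigenvalue. At $\xi=0$ the eigenvalues are $\pm\epsilon_0$ times
\[
\nu b_i,\quad\nu b_i,\quad-2-\nu b_i,\quad2-\nu b_i .
\]

Start with $b\equiv3/\nu$. Then $X_+$ is a product cylinder and the APS index is $0$. Also $\eta(H)=0$: for a suitable integer $t_0$, the reflection $(z_1,z_2)\mapsto(t_0-z_2,-z_1)$ combined with $\gamma\Gamma_+$ conjugates $H$ to $-H$. Now lower $b_1$ to $1+1/\nu$, keeping $b_2$ fixed. Since $b_1>2$ throughout, $B$ stays invertible and the APS index stays $0$. On the lattice exactly one eigenvalue changes sign, because $2-\nu b_1$ passes from $-1$ to $1-\nu>0$.
\end{proof}

\section{Application to smooth domain walls}\label{sec:smooth}

Both obstructions come from the jump of the mass at the lattice scale. Let $\kappa^\circ\colon X\to[-1,1]$ be smooth, have the sign of $u$, and equal $bu$ in the collar for a constant $b>0$. Here $d$ is again any even number, and the boundary operator is invertible.

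\begin{theorem}\label{thm:smooth}
For each $\delta\in(0,1)$ there are $m_0,a_0>0$ such that, for $a\le a_0$ and $m_0\le m\le(2-\delta)/a$, the operator $\DW-m\kappa^\circ\gamma$ has no eigenvalue in $[-\lambda_0/2,\lambda_0/2]$ and
\[
-\tfrac12\eta(\DW-m\kappa^\circ\gamma)=\Ind(D|_{X_+}).
\]
\end{theorem}
\begin{proof}
We now take $\ep=(bm)^{-1/2}$ as the unit of length, and let $h=a/\ep$ be the lattice spacing. Then $h\le2b\ep$. The rescaled mass $\mu=\ep m\kappa^\circ$ equals $u$ in the collar and satisfies $|\nabla\mu|\lesssim1$ and $|h\mu|\le2-\delta$. Put $H=\DW-\mu\gamma$. For $s\in[0,1]$ put
\[
\mu_s=(1-s)\mu+s\kappa,\qquad H_{c,s}=D-\mu_s\gamma,\qquad\rho_s=c_se^{-(1-s)u^2/2-s|u|},
\]
with $c_s$ chosen so that $\int_\R\rho_s^2\,du=1$. We verify the ingredients of the proof of Theorem~\ref{thm:main}. No corrector is needed.

First, $\|\phi\|_{L^2_1}\lesssim\|H\phi\|+\|\phi\|$. For constant $\mu$ and the trivial connection this follows from the symbol, which has no zero other than $p=0$ when $|h\mu|\le2-\delta$. In general use a partition of unity at unit scale and radial gauges. The commutators, the variation of $\mu$ and the connection all contribute $O(\|\phi\|)$. In the continuum, $\|\psi\|_{L^2_1}\lesssim\|H_{c,s}\psi\|+\|\psi\|$, since $\nabla\mu$ and $\kappa$ are bounded.

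Second, \eqref{eq:dist} holds for $H_{c,s}$ and $J_0f=\rho_s\tf$, uniformly in $s$. On the cylinder, the normal part of the square is $-\partial_u^2+\mu_s^2+\mu_s'\Gamma(n)$. Its kernel is $\rho_sL^2(Y,E_Y)$. The two signs of $\Gamma(n)$ give the same nonzero spectrum, which is bounded below by $\inf(\mu_s^2+\mu_s')\ge s^2+1-s\ge\frac34$. Where $|u|\gtrsim\ep^{-1/2}$, we have $\mu_s^2-|\nabla\mu_s|\ge1$. The rest of the proof of \eqref{eq:dist} is unchanged. The mass error in Lemma~\ref{lem:cons} is now $O(h)$, so Proposition~\ref{prop:coer} holds for $H$ with $Jf=\rho_0\tf|_{\hat X}$.

Third, $H_{c,s}(\rho_s\tg)=\rho_sD\tg$, and on the lattice $H(\rho_0\tg)-\rho_0D\tg$ has norm $O(h)\|g\|_0$. By \eqref{eq:e}, in both cases $\|rg\|\lesssim\ep\|g\|_0$. The computation of $\ip{\rho\tf}{H\rho\tg}$ in Proposition~\ref{prop:form} gives \eqref{eq:form} on the lattice, and its last step gives it in the continuum.

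The Schur complement argument now applies without weights, and its error is $O(\ep^{1/2})$. It proves the stated gap for $H$ and for every $H_{c,s}$ once $m\ge m_0$. So $\eta(H)$ is constant in the stated range of $m$. At $m=m_0$ and for small $a$, Corollary~\ref{cor:fixed} identifies $-\frac12\eta(H)$ with the spectral flow from $D+\gamma$ to $H_{c,0}$. The homotopy in $s$ identifies this with the spectral flow for the sharp wall of mass $(bm_0)^{1/2}$. For large $m_0$ that is the APS index, by Theorem~\ref{thm:cont}.
\end{proof}

\end{document}
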